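\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ppp}{\hfill$\blacksquare$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\title{The Gauss-Bonnet Functionals at Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the total Gauss-Bonnet curvature $H_{2k}$ and its first variation formula to all bounded, uniformly positive metrics of class $W^{2k/(k+1),\,k+1}$, and show that the extension is real analytic. For $n>2k$ this class is optimal among all Besov spaces, endpoints included. In particular, $H_{2k}$ extends continuously to $C^{1,\alpha}$ metrics exactly when $\alpha>(k-1)/(k+1)$. Conversely, up to linear combinations and constants, no other integral of a polynomial curvature invariant extends to any $C^{1,\alpha}$ with $\alpha<1$. We also give a negative answer to Labbi's generalized Yamabe problem for every $k\geq2$ and $n\geq 2k$.
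\end{abstract}

\section{Introduction and Statement of the Results}

Let $M$ be a closed connected manifold of dimension $n$. For $2\leq 2k\leq n$, the Gauss-Bonnet curvature $h_{2k}$ of a metric $g$ defines the functional
$$H_{2k}(g)=\int_M h_{2k}\,\mu_g .$$
Thus $H_2$ is half the total scalar curvature, and $H_n$ is a multiple of the Euler characteristic. We write $H_0$ for the volume. Berger \cite{Berger} found that the gradient of $H_4$ involves no derivative of the curvature. The general statement, due to Lovelock \cite{Lovelock} and proved with double forms as the main theorem of Labbi \cite{Labbi}, is that for smooth $g$ and every smooth symmetric tensor $u$,
\begin{equation}\label{smooth}
H_{2k}'(g)u=\tfrac12\langle T_{2k}(g),u\rangle .
\end{equation}
Here $T_{2k}$ is the Einstein-Lovelock tensor and $\langle\,,\rangle$ is the integral scalar product of $g$.

Both $h_{2k}$ and $T_{2k}$ have degree $k$ in the curvature, so their definition seems to require $k$-th power integrability of the second derivatives of $g$. We answer two questions.
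\begin{itemize}
\item How little regularity do $H_{2k}$ and (\ref{smooth}) really need?
\item Which other curvature integrals make sense with fewer than two derivatives?
\end{itemize}

Fix a smooth background metric $\bar g$, and consider the spaces of symmetric $2$-tensors
$$W=W^{\frac{2k}{k+1},\,k+1},\qquad X=L^\infty\cap W .$$
Let ${\cal M}_k$ be the open subset of $X$ consisting of those $g$ for which, for some $\Lambda$,
\begin{equation}\label{bounds}
|g|\leq\Lambda,\qquad g\geq\Lambda^{-1}\bar g\qquad\mbox{almost everywhere.}
\end{equation}
These metrics need not be continuous. A sequence of tensors \emph{converges boundedly} if it converges in $W$ and is bounded in $L^\infty$. For a sequence of metrics we also require (\ref{bounds}) with a single $\Lambda$. Every tensor in $X$, and every metric in ${\cal M}_k$, is such a limit of smooth ones.

\medskip\noindent
{\bf Main Theorem.} {\sl Let $2\leq2k\leq n$. The functional $H_{2k}$ has a unique extension to ${\cal M}_k$ that is continuous under bounded convergence, and this extension is real analytic. If smooth $g_j,u_j$ converge boundedly to $g\in{\cal M}_k$ and $u\in X$, then $\langle T_{2k}(g_j),u_j\rangle$ has a limit $\langle T_{2k}(g),u\rangle$ depending only on $g$ and $u$. This pairing is continuous under bounded convergence, and
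$$H_{2k}'(g)u=\tfrac12\langle T_{2k}(g),u\rangle .$$
Moreover, if $g$ satisfies (\ref{bounds}) and $K=1+\|g\|_W$, then
$$|H_{2k}(g)|\leq C_\Lambda K^{k+1},\qquad
|\langle T_{2k}(g),u\rangle|\leq C_\Lambda K^k\bigl(\|u\|_W+K\|u\|_\infty\bigr).$$}

For $2k=n$ the functional is constant and $T_n=0$. In all other cases the theorem cannot be improved within the Besov scale $B^s_{p,q}$.

\begin{theorem}\label{optimal}
Let $2\leq2k<n$, $s>0$, $1\leq p,q\leq\infty$ and $m=\min(p,k+1)$.
\begin{enumerate}
\item If $s>2k/m$, or if $s=2k/m$ and $q\leq m$, then $L^\infty\cap B^s_{p,q}$ embeds continuously in $X$, so the Main Theorem applies.
\item In every other case, for each smooth metric $g$ there is a smooth tensor $\phi$ with the following property. On the smooth metrics $\gamma$ in any $L^\infty\cap B^s_{p,q}$ neighborhood of $g$, the functional $H_{2k}(\gamma)$ is unbounded above and below, and $\langle T_{2k}(\gamma),\phi\rangle$ is unbounded.
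\end{enumerate}
In particular, for $0<\alpha<1$, the functional $H_{2k}$ extends continuously to $C^{1,\alpha}$ metrics if and only if $\alpha>\frac{k-1}{k+1}$.
\end{theorem}

For example, the threshold for $H_4$ is $C^{1,1/3}$, and the threshold space itself is excluded. The next result answers the second question. By a \emph{curvature integral} we mean $F(g)=\int_MP\mu_g$, where $P$ is a constant plus a linear combination, with constant coefficients, of complete metric contractions of tensor products of $R,\nabla R,\nabla^2R,\dots$

\begin{theorem}\label{converse}
Let $0<\alpha<1$. A curvature integral is bounded on the smooth metrics in some $C^{1,\alpha}$ neighborhood of a smooth metric if and only if it is a constant plus a linear combination of the $H_{2k}$ with $0\leq 2k<n$ and $\frac{k-1}{k+1}<\alpha$.
\end{theorem}

Let us compare these statements with earlier work. For $k=1$, the space $X=L^\infty\cap W^{1,2}$ is the class in which Geroch and Traschen \cite{GT} and LeFloch and Mardare \cite{LM} define curvature as a distribution, so the existence of the extension is known in that case. For $k\geq2$, the direct definition works in $L^\infty\cap W^{2,k}$, a proper subspace of $X$. Piecewise flat spaces and hypersurface singularities have been treated by other methods \cite{CMS,GW}. We know of no earlier result for $k\geq2$ in a Sobolev or H\"older class with fewer than two derivatives.

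Our models are the optimal continuity theorems of Brezis and Nguyen for the Jacobian \cite{BN}, of Baer and Jerison for the Hessian determinant \cite{BJ}, and of Tu and Chen for the $k$-Hessian \cite{TC}. From \cite{BN,BJ} we borrow two ideas: extending the data in an additional variable, and using lacunary sums to treat endpoints. The answer here is different, since Theorem \ref{optimal} shows that $H_{2k}$ does not extend to the $k$-Hessian space $W^{2-2/k,k}$, even for bounded, uniformly positive metrics. Theorem \ref{converse} is in the spirit of the relation between weak continuity and null Lagrangians \cite{BCO}.

The key step is to integrate (\ref{smooth}) along the path of mollifications of $g$. Since the gradient contains no derivative of the curvature, the $2k$ derivatives are then shared equally among $k+1$ copies of the metric.

Finally, Labbi asked in \cite{Labbi} whether every conformal class contains a metric with constant $h_{2k}$ when $n>2k$; the case $n=2k$ is included in \cite{Labbi3}. De Lima and Santos \cite{LS} obtained a positive answer near non-flat space forms; see also \cite{CLS}. The general answer is negative.

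\begin{theorem}\label{yamabe}
For every $n\geq4$ there is a closed $n$-manifold with a locally conformally flat class that contains no $C^2$ metric with constant $h_{2k}$, for any $k$ with $4\leq2k\leq n$.
\end{theorem}

Sections 2 and 3 contain the preparatory material, and section 4 proves the Main Theorem. Theorems \ref{optimal} and \ref{converse} are proved in section 5, and Theorem \ref{yamabe} in section 6. Section 7 applies the Main Theorem to generalized Einstein metrics.

\section{Preliminaries}

We use the exterior product $(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$ of double forms and their Hodge operator $*$, as in \cite{Labbi,Labbi2}. The unit sphere has $R=g^2/2$. For $2k<n$,
$$h_{2k}=\frac{*(g^{n-2k}R^k)}{(n-2k)!},\qquad T_{2k}=\frac{*(g^{n-2k-1}R^k)}{(n-2k-1)!},\qquad {\rm tr}\,T_{2k}=(n-2k)h_{2k}.$$
The first formula also holds for $2k=n$. In a chart, let $[\omega]$ be the coefficient of $dx^1\wedge\dots\wedge dx^n\otimes dx^1\wedge\dots\wedge dx^n$ in $\omega$. In top degree we have $*\omega=[\omega]/\det g$. Hence the integrand of $\langle T_{2k},u\rangle$ is
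\begin{equation}\label{density}
(T_{2k},u)_g\,\mu_g=\frac{[g^{n-2k-1}R^ku]}{(n-2k-1)!\sqrt{\det g}}\,dx .
\end{equation}
With $\star$ denoting a contraction of a tensor product, the coordinate expression of the curvature is
\begin{equation}\label{curv}
R=-\frac12\sum_{a,b}(dx^a\otimes dx^b)\,\partial_a\partial_bg+g^{-1}\star\partial g\star\partial g .
\end{equation}
Let $\bn$ be the connection of $\bar g$. It follows that the density of (\ref{density}) with respect to $\mu_{\bar g}$ is a finite sum of terms
\begin{equation}\label{terms}
a(x,g)\star(\bn^2g)^{\otimes i}\star(\bn g)^{\otimes l}\star u,\qquad 2i+l\leq2k .
\end{equation}
Here $a$ is $\sqrt{\det(\bar g^{-1}g)}$ times a polynomial in $g$ and $g^{-1}$ with smooth coefficients. The density of $h_{2k}\mu_g$ has the same form without $u$.

\medskip\noindent{\bf Complex metrics.} Let $\Omega_\Lambda$ be the set of complex symmetric tensors $g$ in the complexification of $X$ such that $|g|\leq\Lambda$ and ${\rm Re}\,g\geq\Lambda^{-1}\bar g$. The union $\Omega=\bigcup_\Lambda\Omega_\Lambda$ is open.

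For $g\in\Omega_\Lambda$ we have ${\rm Re}\,(g(v,\bar v))\geq\Lambda^{-1}|v|^2$, so $|g^{-1}|\leq C\Lambda$. The function $\sqrt{\det}$ has a holomorphic branch on the convex set of symmetric matrices with positive definite real part. So the coefficients $a$ are holomorphic in $g$ and bounded on $\Omega_\Lambda$. In this way $H_{2k}$ and $T_{2k}$ are defined for smooth $g\in\Omega$. Formula (\ref{smooth}) remains valid, by analytic continuation in $z$ along ${\rm Re}\,g+z\,{\rm Im}\,g$.

\medskip\noindent{\bf Function spaces.} For a function $v$ on ${\mathbb R}^n$, put $\omega_l(v,t)_p=\sup_{|y|\leq t}\|\Delta_y^lv\|_p$, where $\Delta_y^l$ is the $l$-th difference. The norm of $B^s_{p,q}$ is
$$\|v\|_p+\bigl\|t^{-s}\omega_l(v,t)_p\bigr\|_{L^q((0,1),dt/t)} .$$
All integers $l>s$ give equivalent norms. For tensors on $M$ we use a finite atlas and a subordinate partition of unity $(\chi_i)$. We have $W=B^{2k/(k+1)}_{k+1,k+1}$, and $C^{1,\alpha}=B^{1+\alpha}_{\infty,\infty}$ for $0<\alpha<1$. For these facts and the elementary inclusions between Besov spaces, see \cite{Triebel}. In particular,
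\begin{equation}\label{norm}
\|v\|_W^{k+1}\simeq\|v\|_{k+1}^{k+1}+\int_0^1t^{-2k}\omega_2(v,t)_{k+1}^{k+1}\,\frac{dt}t .
\end{equation}

\section{The Smoothing Operators}

Let $\rho\geq0$ be a smooth even function of integral one, and let $\rho_t=t^{-n}\rho(\cdot/t)$. For $0<t\leq1$ put
$$S_tu=\sum_i\rho_t*(\chi_iu),$$
where each convolution is taken componentwise in the $i$-th chart. We choose the support of $\rho$ inside the unit ball, and so small that $S_t$ is well defined and $S_t\bar g\geq\bar g/2$.

The operator $S_t$ preserves nonnegative tensors and is uniformly bounded on $L^\infty$. It therefore maps $\Omega_\Lambda$ into $\Omega_{C\Lambda}$. Also $S_tu\to u$ in $W$ as $t\to0$. This provides the smooth approximations mentioned in the introduction.

Equip $M\times(0,1)$ with the finite measure $d\nu=t\,dt\,\mu_{\bar g}$.

\begin{proposition}\label{smoothing}
For all $u\in X$,
\begin{align*}
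\|\bn^2S_tu\|_{L^{k+1}(\nu)}+\|t^{-1}\partial_tS_tu\|_{L^{k+1}(\nu)}&\leq C\|u\|_W,\\
\|\bn S_tu\|^2_{L^{2k+2}(\nu)}&\leq C\|u\|_\infty\|u\|_W .
\end{align*}
\end{proposition}
\pf Let $v$ be a component of $\chi_iu$, and let $w=\rho_t*v$. Both $\partial_a\partial_bw$ and $t^{-1}\partial_tw$ have the form $t^{-2}\psi_t*v$, with $\psi=\partial_a\partial_b\rho$ or $\psi=-{\rm div}(x\rho)$. In either case $\psi$ is even and has integral zero, so
$$\psi_t*v(x)=\frac12\int\psi(y)\bigl(v(x+ty)+v(x-ty)-2v(x)\bigr)\,dy .$$
Consequently,
$$\int_0^1\|t^{-2}\psi_t*v\|_{k+1}^{k+1}\,t\,dt\leq C\int_0^1t^{-2k}\omega_2(v,t)_{k+1}^{k+1}\,\frac{dt}t\leq C\|u\|_W^{k+1}.$$
The terms of $\bn^2$ that contain Christoffel symbols are controlled by $\|w\|_{k+1}\leq\|v\|_{k+1}$ and $\|\partial w\|_{k+1}\leq C(\|w\|_{k+1}+\|\partial^2w\|_{k+1})$. This proves the first estimate.

For the second, use the Gagliardo-Nirenberg inequality
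$$\|\partial w\|^2_{2k+2}\leq C\|w\|_\infty\|\partial^2w\|_{k+1}$$
and the inequality $\|w\|_{2k+2}^2\leq\|w\|_\infty\|w\|_{k+1}$. Raise them to the power $k+1$ and integrate against $t\,dt$.\ppp

\section{Proof of the Main Theorem}

We may assume $2k<n$. We write $H$ and $T$ for $H_{2k}$ and $T_{2k}$. A sequence of complex metrics converges boundedly if it converges in $W$ and stays in one $\Omega_\Lambda$.

For $g\in\Omega$, define a function $I(g)$ on $M\times(0,1)$ by
$$I(g)\,\mu_{\bar g}=\bigl(T(S_tg),\,t^{-1}\partial_tS_tg\bigr)_{S_tg}\,\mu_{S_tg}.$$
Applying (\ref{smooth}) to the path $t\mapsto S_tg$ of smooth metrics gives
\begin{equation}\label{path}
H(S_\eps g)=H(S_1g)-\frac12\int_{M\times(\eps,1)}I(g)\,d\nu .
\end{equation}
The first of our two lemmas allows us to let $\eps$ tend to zero.

\begin{lemma}\label{L1}
For $g\in\Omega_\Lambda$ we have $\|I(g)\|_{L^1(\nu)}\leq C_\Lambda(1+\|g\|_W)^{k+1}$. If $g_j\to g$ boundedly, then $I(g_j)\to I(g)$ in $L^1(\nu)$.
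\end{lemma}
\pf By (\ref{terms}), $I(g)$ is a finite sum of terms $a(x,S_tg)\star Z(g)$, where
$$Z(g)=(\bn^2S_tg)^{\otimes i}\otimes(\bn S_tg)^{\otimes l}\otimes t^{-1}\partial_tS_tg,\qquad \frac{i+1}{k+1}+\frac l{2k+2}\leq1 .$$
H\"older's inequality and Proposition \ref{smoothing} give $\|Z(g)\|_{L^1(\nu)}\leq C_\Lambda\|g\|_W^{i+1+l/2}$. Since $a$ is bounded, the estimate follows.

Now let $g_j\to g$ boundedly. Proposition \ref{smoothing}, applied to $g_j-g$, shows that each factor of $Z(g_j)$ converges in its Lebesgue space. Thus $Z(g_j)\to Z(g)$ in $L^1(\nu)$. The coefficients $a(x,S_tg_j)$ are uniformly bounded. They converge at every $(x,t)$, because $g_j\to g$ in $L^{k+1}$. Dominated convergence finishes the proof.\ppp

\begin{lemma}\label{holo}
The limit $H(g)=\lim_{\eps\to0}H(S_\eps g)$ exists for every $g\in\Omega$, and it has the usual value when $g$ is smooth. It is holomorphic on $\Omega$ and continuous under bounded convergence. On $\Omega_\Lambda$ it satisfies $|H(g)|\leq C_\Lambda(1+\|g\|_W)^{k+1}$.
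\end{lemma}
\pf The operator $S_1$ is bounded from $L^{k+1}$ to $C^2$. So $H(S_1g)$ is bounded on $\Omega_\Lambda$ and continuous under bounded convergence. By (\ref{path}) and Lemma \ref{L1}, the limit exists and equals $H(S_1g)-\frac12\int I(g)\,d\nu$. This gives the continuity and the bound. The same bound holds for $H(S_\eps g)$, uniformly in $\eps$. If $g$ is smooth, then $S_\eps g\to g$ in $C^2$, so the limit has the usual value.

The functions $z\mapsto H(S_\eps(g+zu))$ are holomorphic and locally uniformly bounded. By Vitali's theorem, their limit is holomorphic. Finally, a locally bounded function on an open subset of a complex Banach space is holomorphic if it is holomorphic on complex lines \cite[\S8]{Mujica}.\ppp

We can now prove the Main Theorem. The restriction of $H$ to ${\cal M}_k$ is a real analytic extension. It is the only extension continuous under bounded convergence, because $S_\eps g\to g$ boundedly.

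Let $g_j\to g$ and $u_j\to u$ boundedly. There are $\delta,\Lambda>0$ such that $g_j+zu_j\in\Omega_\Lambda$ for all $j$ and all $|z|\leq\delta$. By Cauchy's formula, Lemma \ref{holo} and dominated convergence,
$$H'(g_j)u_j=\frac1{2\pi i}\oint_{|z|=\delta}H(g_j+zu_j)\,\frac{dz}{z^2}\ \longrightarrow\ H'(g)u .$$
For smooth $g_j,u_j$, the left side equals $\frac12\langle T(g_j),u_j\rangle$ by (\ref{smooth}). This proves that $\langle T(g),u\rangle$ exists and that the variation formula holds. For general $g_j,u_j$, the same limit proves the continuity of the pairing.

For the last estimate, take $\delta=c_\Lambda(\|u\|_\infty+\|u\|_W/K)^{-1}$ with $c_\Lambda$ small. For $|z|\leq\delta$ we then have $g+zu\in\Omega_{2\Lambda}$ and $\|g+zu\|_W\leq2K$. Cauchy's inequality gives $|H'(g)u|\leq C_\Lambda K^{k+1}/\delta$, as required.\ppp

\noindent{\sc Remarks.}
\begin{enumerate}
\item By uniqueness, the extension does not depend on $\bar g$ or $S_t$, and it is invariant under smooth diffeomorphisms.
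\item The curvature $h_{2k}\mu_g$ is itself a distribution for $g\in{\cal M}_k$ and $2k<n$. Indeed, for smooth $f$ the trace formula gives
$$\int_M f\,h_{2k}(g_j)\,\mu_{g_j}\longrightarrow\frac{\langle T_{2k}(g),fg\rangle}{n-2k}$$
whenever smooth $g_j\to g$ boundedly. For $f=1$ the limit is $H_{2k}(g)$.
\end{enumerate}

\section{Optimality of the Main Theorem}

\subsection{The effect of one oscillation}

Let $2k<n$. Choose a smooth nonincreasing function $\psi$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[\frac13,\infty)$. Let $\varphi$ be the ${\mathbb Z}^k$-periodic function equal to $\psi(|y|)$ on $[-\frac12,\frac12]^k$. In polar coordinates,
\begin{align*}
J:=(-1)^k\int_{[-\frac12,\frac12]^k}\varphi\det(\partial^2\varphi)
&=(-1)^k|S^{k-1}|\int_0^\infty\psi\,\psi''(\psi')^{k-1}\\
&=\frac{|S^{k-1}|}k\int_0^\infty|\psi'|^{k+1}>0 .
\end{align*}
Fix a smooth $\chi\geq0$ supported in the unit ball of ${\mathbb R}^n$, with $\int\chi^{k+1}=1$. In a chart put $x'=(x^1,\dots,x^k)$ and
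\begin{equation}\label{atom}
u=\eps\,\chi\Bigl(\frac{x-z}r\Bigr)\varphi(\lambda x')\,E,\qquad
E=\pm\,dx^{k+1}\otimes dx^{k+1}+\sum_{a=k+2}^{2k+1}dx^a\otimes dx^a .
\end{equation}
For a positive definite matrix $\gamma$, let
$$\kappa(\gamma)=\frac{\det(\gamma_{ab})_{a,b\geq2k+2}}{\sqrt{\det\gamma}},$$
where an empty determinant is $1$.

\begin{lemma}\label{osc}
Let $\gamma$ be a smooth metric, and let $\gamma_0$ be a constant matrix with $\frac12{\rm Id}\leq\gamma_0\leq2\,{\rm Id}$. Put
$$\eta=\eps+\frac1{r\lambda}+\frac{(1+\|\gamma\|_{C^2})^2}{\eps\lambda^2}+\|\gamma-\gamma_0\|_\infty ,$$
with norms taken in the chart over the ball $B(z,r)$. If $\eta$ is small enough, then
$$H_{2k}(\gamma+u)-H_{2k}(\gamma)=\eps^{k+1}\lambda^{2k}r^n\bigl(\pm c_0\,\kappa(\gamma_0)+O(\eta)\bigr),$$
where $c_0=2^{-k-1}(k!)^2J$. The constants depend only on $n,k,\chi,\psi$.
\end{lemma}
\pf Let $\gamma_\theta=\gamma+\theta u$ for $0\leq\theta\leq1$. On $B(z,r)$ we have $\gamma_\theta=\gamma_0+O(\eta)$ and $|\partial\gamma_\theta|^2\leq C(\|\gamma\|_{C^1}^2+\eps^2\lambda^2)$. So (\ref{curv}) gives
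$$R(\gamma_\theta)=\eps\lambda^2\Bigl(-\frac\theta2\,\chi\,D\,E+O(\eta)\Bigr),\qquad
D=\sum_{a,b\leq k}(\partial_a\partial_b\varphi)(\lambda x')\,dx^a\otimes dx^b .$$
The double form $D^k$ involves exactly the differentials $dx^1,\dots,dx^k$, and $E^{k+1}$ involves exactly $dx^{k+1},\dots,dx^{2k+1}$. Therefore
$$\frac{[\gamma_0^{n-2k-1}D^kE^{k+1}]}{(n-2k-1)!\sqrt{\det\gamma_0}}=\pm\,k!\,(k+1)!\,\kappa(\gamma_0)\det(\partial^2\varphi)(\lambda x').$$
Insert this in $H_{2k}(\gamma+u)-H_{2k}(\gamma)=\frac12\int_0^1\langle T_{2k}(\gamma_\theta),u\rangle\,d\theta$, using (\ref{density}). The integral in $\theta$ contributes $(-1)^k2^{-k}/(k+1)$. Averaging over cubes of side $1/\lambda$ gives
$$\int\chi^{k+1}\Bigl(\frac{x-z}r\Bigr)(\varphi\det\partial^2\varphi)(\lambda x')\,dx=r^n\Bigl((-1)^kJ+O\bigl(\tfrac1{r\lambda}\bigr)\Bigr).$$
The formula follows.\ppp

\subsection{Proof of Theorem \ref{optimal}}

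Under the hypothesis of part 1, we have $B^s_{p,q}\subset B^{2k/m}_{m,m}$, since $M$ is compact and $m\leq p$. For $l=2k+1$,
$$\omega_l(v,t)_{k+1}^{k+1}\leq C\|v\|_\infty^{k+1-m}\,\omega_l(v,t)_m^m .$$
Integration against $t^{-2k}dt/t$ proves part 1.

For part 2 it suffices to treat $s=2k/m$ and $q>m$, because $B^{2k/m}_{p,\infty}\subset B^s_{p,q}$ when $s<2k/m$. Choose a chart with $g(0)={\rm Id}$. Let $\phi=\zeta\,dx^1\otimes dx^1$, where $\zeta\geq0$ is a cutoff function with $\zeta(0)=1$.

Let $V$ be the ball of radius $2\varrho$ about $g$ in $L^\infty\cap B^s_{p,q}$. Fix $0<\delta<1$ with $\|\delta\phi\|<\varrho$, and put
$$g^{(0)}=g,\qquad g^{(1)}=g+\delta\phi,\qquad\kappa_0=1,\qquad\kappa_1=(1+\delta)^{-1/2}.$$
Thus $\kappa_i=\kappa(g^{(i)}(0))$. Let $b>0$ be small. Choose $r_0\leq1$ such that $|g^{(i)}-g^{(i)}(0)|\leq b$ on $B(0,r_0)$ for $i=0,1$.

Given $N$, let $u=u_1+\dots+u_N$, where the $u_j$ have the form (\ref{atom}) with a common sign. The frequencies satisfy $\lambda_1\geq1$ and $\lambda_{j+1}\geq2\lambda_j$. The other parameters are as follows.
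\begin{itemize}
\item If $p\geq k+1$, take $z_j=0$, $r_j=r_0$ and $\eps_j=bN^{-1/q}\lambda_j^{-s}$.
\item If $p<k+1$, take distinct points $z_j\in B(0,r_0)$, $r_j^n=N^{-p/q}\lambda_j^{-2k}$ and $\eps_j=b$. Take the $\lambda_j$ so large that the balls $B(z_j,r_j)$ are disjoint and lie in $B(0,r_0)$.
\end{itemize}
In both cases all partial sums of $u$ are bounded by $Cb$, and
\begin{equation}\label{param}
\eps_j\lambda_j^sr_j^{n/p}\leq bN^{-1/q},\qquad \eps_j^{k+1}\lambda_j^{2k}r_j^n=b'N^{-m/q},
\end{equation}
where $b'>0$ is independent of $j$ and $N$.

As $\lambda_j\to\infty$, both $\eps_j\lambda_j^2$ and $r_j\lambda_j$ tend to infinity. This uses $s<2$ in the first case and $2k<n$ in the second. We can therefore choose $\lambda_1,\dots,\lambda_N$ successively so that Lemma \ref{osc} applies to $u_j$ with $\eta\leq Cb$, for both metrics $\gamma=g^{(i)}+u_1+\dots+u_{j-1}$ and with $\gamma_0=g^{(i)}(0)$. Adding the increments gives
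\begin{equation}\label{gain}
H_{2k}(g^{(i)}+u)-H_{2k}(g^{(i)})=b'N^{1-m/q}\bigl(\pm c_0\kappa_i+O(b)\bigr),\qquad i=0,1 .
\end{equation}

Next we estimate the norm of $u$. Fix an integer $l>s$. Since $r_j\lambda_j\geq1$,
$$\omega_l(u_j,t)_p\leq C\eps_jr_j^{n/p}\min(1,\lambda_jt)^l .$$
By (\ref{param}), it follows that
$$t^{-s}\omega_l(u,t)_p\leq CbN^{-1/q}G(t),\qquad G(t)=\sum_{j=1}^N\min\bigl((\lambda_jt)^{-s},(\lambda_jt)^{l-s}\bigr).$$
Lacunarity gives $G\leq C$, and clearly $\int_0^\infty G\,dt/t\leq CN$. So the norm of $G$ in $L^q(dt/t)$ is at most $CN^{1/q}$. Hence the norm of $u$ in $L^\infty\cap B^s_{p,q}$ is at most $Cb$, with $C$ independent of $b$, $r_0$ and $N$.

Fix $b$ so small that this norm is less than $\varrho$, and that the errors $O(b)$ in (\ref{gain}) are at most $c_0(1-\kappa_1)/4$. Then $g+u+\theta\delta\phi\in V$ for $0\leq\theta\leq1$. Let $N\to\infty$. Since $q>m$, formula (\ref{gain}) shows that $H_{2k}(g+u)\to\pm\infty$. It also shows that
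$$\frac\delta2\int_0^1\langle T_{2k}(g+u+\theta\delta\phi),\phi\rangle\,d\theta=H_{2k}(g^{(1)}+u)-H_{2k}(g+u)\longrightarrow\mp\infty .$$
This proves part 2. The statement on $C^{1,\alpha}$ is the case $p=q=\infty$.\ppp

\subsection{Proof of Theorem \ref{converse}}

The stated combinations are locally bounded by Theorem \ref{optimal}. Conversely, let $F$ be bounded in a $C^{1,\alpha}$ neighborhood of $g$. Write $F=F_0+\dots+F_w$, where $F_v$ collects the contractions containing $2v$ derivatives of the metric. In coordinates, the density $L_v$ of $F_v$ is a sum of terms
$$a(g)\,\partial^{i_1}g\cdots\partial^{i_d}g,\qquad i_1+\dots+i_d=2v .$$
The gradient of $F_v$ has the same form. Suppose that $w\geq1$.

\medskip\noindent{\it Step 1: $F_w$ vanishes to high order at the flat torus.} Take a chart with $g(0)={\rm Id}$, a cutoff function $\chi\geq0$, and a smooth ${\mathbb Z}^n$-periodic symmetric matrix $\Phi$. Put
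$$u=\eps\chi(x)\Phi(\lambda x),\qquad\eps=b\lambda^{-1-\alpha},\qquad f_\lambda(\theta)=F(g+\theta u).$$
For small $b$, the functions $f_\lambda$ are bounded on $[-1,1]$, uniformly in $\lambda\geq1$. Counting derivatives gives $|f_\lambda^{(2w)}|\leq C\eps^{2w}\lambda^{2w}\leq C$. By Taylor's formula and the equivalence of norms on polynomials of degree less than $2w$, the numbers $f_\lambda^{(l)}(0)$ are bounded for $1\leq l\leq w$.

In $f_\lambda^{(l)}(0)$, the terms coming from $F_w$ in which every derivative falls on $\Phi$ have size $\eps^l\lambda^{2w}$. All other terms are $O(\eps^l\lambda^{2w-1})$. Averaging gives
$$f_\lambda^{(l)}(0)=\eps^l\lambda^{2w}\Bigl(\int\chi^l\,Q_l(g(x))\,dx+o(1)\Bigr),$$
where, for a constant matrix $\gamma$,
$$Q_l(\gamma)=\frac{d^l}{d\theta^l}\Big|_{\theta=0}\int_{{\mathbb R}^n/{\mathbb Z}^n}L_w(\gamma+\theta\Phi)\,dy .$$
For $l\leq w$ we have $\eps^l\lambda^{2w}\to\infty$, because $\alpha<1$. So $\int\chi^lQ_l(g(x))\,dx=0$ for all $\chi$, and hence $Q_l({\rm Id})=0$. By polarization, the derivatives of orders $1,\dots,w$ of the functional $F_w$ on the torus vanish at the flat metric ${\rm Id}$.

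\medskip\noindent{\it Step 2: identification of $F_w$.} Let ${\cal E}$ be the gradient of $F_w$. It is a natural symmetric tensor, and it is divergence free by diffeomorphism invariance. Step 1 implies that ${\cal E}({\rm Id}+\theta\Phi)=O(\theta^w)$ pointwise, for every $\Phi$.

At the origin of normal coordinates, ${\cal E}$ is a polynomial in the $\partial^ig(0)$ with $i\geq2$, and each monomial contains $2w$ derivatives. The jet of $\Phi$ at the origin is arbitrary, so no monomial has degree less than $w$. Thus only second derivatives occur, and ${\cal E}$ is a polynomial in $R$.

Lovelock's theorem \cite{Lovelock} states that a natural, symmetric, divergence free $2$-tensor depending only on $g,\partial g,\partial^2g$ is a linear combination of $g$ and the $T_{2k}$ with $2\leq 2k<n$. By homogeneity, ${\cal E}$ is a multiple of $T_{2w}$ if $2w<n$, and is zero otherwise. The space of metrics is convex. So $F_w$ is a constant plus a multiple of $H_{2w}$ if $2w<n$, and is constant otherwise.

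\medskip\noindent{\it Step 3: induction.} By Theorem \ref{optimal}, $F_w$ is bounded near $g$ in $C^{1,\alpha'}$ for $\alpha'\in[\alpha,1)$ close to $1$. So is $F-F_w$. Induction on $w$ shows that $F$ is a constant plus $\sum_{0\leq 2k<n}c_kH_{2k}$.

Let $k$ be the largest index with $c_k\neq0$, and suppose that $\alpha\leq\beta=\frac{k-1}{k+1}$. Then $F$ and all the $H_{2j}$ with $j<k$ are bounded near $g$ in $C^{1,\beta}$. Hence so is $H_{2k}$, which contradicts Theorem \ref{optimal}.\ppp

\section{The Generalized Yamabe Problem}

We now prove Theorem \ref{yamabe}. Let $A_g$ denote the Schouten tensor. For a conformally flat metric we have $R=gA_g$, so $h_{2k}$ is a positive constant multiple of $\sigma_k(g^{-1}A_g)$. Under a conformal change,
\begin{equation}\label{conf}
-A_{e^{2u}g}=-A_g+\nabla^2u-du\otimes du+\tfrac12|du|^2g .
\end{equation}
Let $\Gamma_k$ be the component of $\{\sigma_k>0\}$ containing the positive definite matrices. We use two facts from \cite[\S1]{CNS}. First, $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Second, $\sigma_k(B+P)\geq\sigma_k(B)$ whenever $B\in\Gamma_k$ and $P\geq0$.

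The obstruction in Step 3 below is the one found on Euclidean annuli by Chang, Han and Yang \cite{CHY} and by Li and Nguyen \cite{LN}. The latter also reduce to it by uniqueness and symmetry. The results of \cite{LN} concern metrics with $-g^{-1}A_g\in\overline\Gamma_2$; for the relation of such conditions to topology, see \cite{FG}. Labbi's question imposes no such condition. The point of our example is that the condition is forced.

Let $N$ be a closed connected hyperbolic $n$-manifold; these exist for all $n$ \cite{Borel}. Remove a small open geodesic ball, and let $M$ be the double of what remains. Denote by $\Sigma\cong S^{n-1}$ the common boundary of the two halves, and by $\tau$ the reflection exchanging them.

Suppose the ball is $\{|x|<a\}$ in the Poincar\'e model, and put $t=\log(|x|/a)$. Then the hyperbolic metric is $f(t)^2(dt^2+g_{S^{n-1}})$, where $f=2|x|/(1-|x|^2)$ and $f'>0$. We use $-t$ as the coordinate on the second half. The two hyperbolic metrics join to a continuous metric $\hat g$, which near $\Sigma=\{t=0\}$ is
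$$\hat g=f(|t|)^2(dt^2+g_{S^{n-1}}).$$
Its conformal class is smooth, locally conformally flat and $\tau$-invariant.

Let $k\geq2$. Suppose that a $C^2$ metric $g=e^{2u}\hat g$ has $\sigma_k(-g^{-1}A_g)$ equal to a constant $c$. Near $\Sigma$ write
$$g=e^{2v}(dt^2+g_{S^{n-1}}),\qquad v\in C^2,\qquad u=v-\log f(|t|).$$

\medskip\noindent{\it Step 1: $c>0$ and $-g^{-1}A_g\in\Gamma_k$ everywhere.} The continuous function $u$ has a minimum at some point $x_0$. If $x_0\in\Sigma$, the two one-sided derivatives give
$$\partial_tv-\frac{f'(0)}{f(0)}\geq0,\qquad-\partial_tv-\frac{f'(0)}{f(0)}\geq0 ,$$
which is impossible. So $\hat g$ is hyperbolic near $x_0$. By (\ref{conf}), $-A_g=\frac12\hat g+\nabla^2u>0$ at $x_0$. Thus $c>0$, and the claim follows because $M$ is connected.

\medskip\noindent{\it Step 2: $\tau$ is an isometry of $g$.} Write $\tau^*g=e^{2w}g$. This metric solves the same equation. At a minimum of $w$, formula (\ref{conf}) gives $-A_{\tau^*g}\geq-A_g$, so at that point
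$$e^{2kw}c=\sigma_k(-g^{-1}A_{\tau^*g})\geq c .$$
Hence $w\geq0$ on $M$. Since $w\circ\tau=-w$, we get $w=0$.

\medskip\noindent{\it Step 3: the contradiction.} By Step 2, $v$ is even in $t$. So at a maximum of $v|_\Sigma$ we have $dv=0$. The Schouten tensor of the cylinder is $\frac12(g_{S^{n-1}}-dt^2)$. At that point (\ref{conf}) gives
$$-A_g|_{T\Sigma}=\nabla^2v|_{T\Sigma}-\tfrac12g_{S^{n-1}}<0 .$$
But every $B\in\Gamma_k\subset\Gamma_2$ satisfies ${\rm tr}\,B>|B|$, and therefore has positive trace on every hyperplane. This contradicts Step 1.\ppp

\noindent{\sc Remark.} The argument uses the topology of the double. It does not decide whether every closed manifold carries such a conformal class.

\section{Weak Generalized Einstein Metrics}

Let $2\leq2k<n$. Extending the definition in \cite{Labbi}, we call $g\in{\cal M}_k$ \emph{weakly $(2k)$-Einstein} if there is a constant $\lambda$ such that
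$$\langle T_{2k}(g),u\rangle=\lambda\int_M{\rm tr}_gu\;\mu_g\qquad\mbox{for all }u\in X .$$

\begin{proposition}
The critical points of $H_{2k}$ on the unit volume metrics in ${\cal M}_k$ are exactly the weakly $(2k)$-Einstein metrics of unit volume. They form a set closed under bounded convergence. Any sequence of them that is uniformly positive and bounded in $C^{1,\alpha}$, with $\frac{k-1}{k+1}<\alpha<1$, has a subsequence converging in $C^1$ to another such metric.
\end{proposition}
\pf The first assertion follows from the Main Theorem and the Lagrange multiplier rule. Taking $u=g$ and using Remark 2 of section 4, we find $n\lambda=(n-2k)H_{2k}(g)$. So both sides of the equation, including $\lambda$, are continuous under bounded convergence. For the last assertion, a subsequence converges in $C^{1,\alpha'}$ for some $\alpha'$ with $\frac{k-1}{k+1}<\alpha'<\alpha$. By Theorem \ref{optimal}, it converges in $X$.\ppp

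\noindent{\sc Example.} Let $k\geq2$, and let $N$ be a closed manifold of dimension $2k-1$. Give it any bounded, uniformly positive metric of class $W^{2k/(k+1),k+1}$. Its product with a flat torus of dimension at least two has $T_{2k}=0$ weakly, because $R^k=0$ for all smooth product approximations. Thus the weak equation places no restriction on the factor $N$.

\end{document}
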